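\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amscd,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\SH}{\operatorname{SH}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\HZ}{\mathrm H\mathbb Z}
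\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}

\title[Stable summands of smooth projective varieties]{The stable summands of
smooth projective varieties in motivic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, up to $\PP^1$-suspension, all motivic spectra that split off a
smooth projective variety over a field of characteristic zero. They are exactly
the compact spectra whose motive is a Chow motive. The result is integral, and
every such spectrum occurs inside the middle summand of a variety whose top and
bottom cells split off. Chow weight filtrations therefore lift to filtrations
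of compact spectra by summands of smooth projective varieties. After the Hopf
map is inverted, every compact motivic spectrum splits off a smooth projective
variety up to a shift. In particular, the Witt groups of any smooth variety are
direct summands of those of a smooth projective variety.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A closed manifold often breaks into smaller pieces after suspension. By a
theorem of Atiyah~\cite{Ati}, the top cell is one of these pieces exactly when
the tangent bundle is $J$-trivial. For a smooth projective variety $X$ over a
field $k$, one can look for such pieces in the motivic stable homotopy category
$\SH(k)$. R\"ondigs~\cite{Ron} showed that a pointed curve splits off its top
cell if and only if it has a theta characteristic. Liu constructed
\emph{extreme-cell splittings}
\[
  X_+\simeq S^{0,0}\vee F\vee S^{2d,d},\qquad d=\dim X,
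\]
for abelian varieties~\cite{LiuA} and for complex projective K3
surfaces~\cite{LiuS}, the latter by bounding torsion in the image of the motivic
$J$-homomorphism. These results exhibit particular summands of particular
varieties. The general problem behind them is to decide which motivic spectra
split off a smooth projective variety at all.

Two conditions are plainly necessary. A wedge summand $E$ of $X_+$ is compact,
and its motive $M(E)\in\DM(k)$ is a Chow motive. The second condition does not
see attaching maps. For example, the cone of any element of $\pi_{2n-1,n}\one$
has motive $\Z\oplus\Z(n)[2n]$. Our main theorem says that, up to
$\PP^1$-suspension, there is nevertheless no further condition. We write
$E\{n\}=S^{2n,n}\wedge E$.

\begin{theorem}\label{thm:main}
Let $k$ be a field of characteristic zero. For $E\in\SH(k)$ the following are
equivalent.
\begin{enumerate}
\item The spectrum $E$ is compact and $M(E)$ is a Chow motive.
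\item For some integer $n$ and some smooth projective variety $X$, the spectrum
$E\{n\}$ is a wedge summand of $X_+$.
\item There are a geometrically connected smooth projective variety $X$ of
dimension $d$ with a rational point, an integer $n$, and an object $F\in\SH(k)$
such that
\[
  X_+\simeq S^{0,0}\vee E\{n\}\vee F\vee S^{2d,d}.
\]
\end{enumerate}
\end{theorem}

No prime is inverted, and $k$ may be formally real or have infinite
cohomological dimension. By (3), the middle summands of extreme-cell splittings
are as complicated as purity of the motive allows. They contain suspensions of
all finite cell spectra with cells $S^{2i,i}$, whatever the attaching maps, and
of all smooth varieties with pure motive. Over a formally real field they also
contain nonzero spectra whose motive vanishes; see Example~\ref{ex:summands}.

Theorem~\ref{thm:main} is the weight-zero case of a statement about all compact
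spectra. The weights of a compact spectrum are those of its motive in
Bondarko's Chow weight structure~\cite{Bon}. We normalize them so that Chow
motives have weight $0$ and the simplicial suspension $\Sigma$ raises weights by
one.

\begin{theorem}\label{thm:weights}
Let $k$ be a field of characteristic zero, and let $C,E\in\SH(k)$ be compact.
\begin{enumerate}
\item If $C$ has weights $\le0$ and $E$ has weights $\ge0$, then every map
$C\to E$ factors through $X_+\{n\}$ for some smooth projective $X$ and some
$n\in\Z$.
\item The spectrum $E$ has weights in $[a,b]$ if and only if there are maps
\[
  0=E_{a-1}\longrightarrow E_a\longrightarrow\cdots\longrightarrow E_b=E
\]
such that each $\Sigma^{-i}(E_i/E_{i-1})$ is a wedge summand of
$(X_i)_+\{n_i\}$ for some smooth projective $X_i$ and some $n_i\in\Z$.
\end{enumerate}
\end{theorem}

Let $\eta:\Gm\to\one$ be the Hopf map. Its source and target have different
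weights, and inverting it removes the purity condition altogether.

\begin{theorem}\label{thm:eta}
Let $k$ be a field of characteristic zero. For every compact $E\in\SH(k)$ there
are a geometrically connected smooth projective variety $X$ and an integer $n$
such that $\Sigma^nE$ is a wedge summand of $X_+$ in $\SH(k)[\eta^{-1}]$. In
particular, for every smooth variety $U$ there is such an $X$ for which the Witt
group $\mathrm W^i(U)$ is a direct summand of $\mathrm W^i(X)$ for all $i$.
\end{theorem}

The closest earlier work concerns the Chow $t$-structure of Bachmann, Kong, Wang
and Xu~\cite{BKWX} and the \emph{perfect pure} spectra of Haine and
Pstr\k{a}gowski~\cite{HP}. The latter are defined as the closure, under
extensions and retracts, of the Thom spectra over smooth proper varieties.
Extensions of Chow motives split, but extensions of such Thom spectra do not,
and these spectra are therefore not the heart of a weight structure on $\SH(k)$.
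Theorem~\ref{thm:main} shows that neither the extensions nor the Thom twists
produce new objects: each perfect pure spectrum is a summand of a single
desuspended variety (Corollary~\ref{cor:chow}). From~\cite{BKWX,HP} we take the
device of killing a class by smashing with a finite stage of the algebraic
cobordism spectrum $\MGL$.

The heart of the proof is thus to realize an extension of two summands inside
one variety. This takes three geometric steps. The first removes Thom twists. As
in~\cite{LiuS}, it rests on the motivic Adams conjecture, proved in~\cite{AERY},
which we use to build complete intersections with a prescribed tangent
$J$-class.

The second step passes from open varieties to projective ones. A stable map from
a smooth variety $U$ to a spectrum of weights $\ge0$ need not extend to a
compactification $X$, but the obstruction dies in a Thom spectrum over a
Grassmannian. We construct a family over $X$ that is a product over $U$ and that
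contains this Thom spectrum, in dual form, in its degenerate fibres over the
boundary. The map extends to the total space of the family. This is the main new
construction of the paper.

The third step shows that the fibre of an arbitrary stable map from a smooth
variety to a smooth projective variety is a summand of a smooth variety. We
represent the map by a framed subvariety, in the spirit of Voevodsky's framed
correspondences and of his construction of the fundamental class
in~\cite[Section~2]{Voe03}. Here we use the quadric models of
spheres~\cite{ADF}, affine representability~\cite{AHW}, a moving formula from
the theory of Euler class groups~\cite{AF}, and the deformation spaces used
in~\cite{ADO} to model suspensions.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation for
Thom spectra and weights. The three steps occupy Sections~\ref{sec:J},
\ref{sec:boundary} and~\ref{sec:fibres}. In Section~\ref{sec:main}, we combine
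them to prove Theorem~\ref{thm:main} and Theorem~\ref{thm:weights}(1).
Section~\ref{sec:eta} treats weight filtrations and proves
Theorem~\ref{thm:eta}.

\section{Thom spectra and Chow weights}\label{sec:prelim}

In this section, we collect the standard facts on which the constructions rely.
Throughout the paper, $k$ has characteristic zero. Varieties are
quasi-projective over $k$ and need not be connected. An affine bundle is a
torsor under a vector bundle. By Jouanolou's trick, every variety is the base of
an affine bundle with affine total space. We regard $\SH(k)$ as a stable
$\infty$-category, write $[A,B]$ for homotopy classes of maps and $\cD(A)$ for
the dual of $A$, and write $X_+$ for the suspension spectrum of $X$ with a
disjoint base point.

\subsection{Collapse maps and duality}

For a smooth variety $p:X\to\Spec(k)$ and a virtual bundle $\xi$ on $X$, put
\[
  X^\xi=p_\sharp\Th_X(\xi).
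\]
Up to equivalence, $\Th_X(\xi)$ depends only on the class of $\xi$ in $K_0(X)$.
Pullbacks of virtual bundles are usually left implicit. For $U\subset X$ open,
$(X/U)^\xi$ is the cofibre of $U^\xi\to X^\xi$. The following statements are
part of the six-functor formalism; see~\cite[Section~3, Theorem~2.23]{MV},
\cite{Ayo}, \cite[Sections~2--3 and Appendix~A]{Hoy14} and~\cite{Hoy17}. For
(4), see~\cite{Rio,RO}.

\begin{theorem}\label{standard}
Let $p:X\to\Spec(k)$ be smooth, and let $i:Z\hookrightarrow X$ be a smooth
closed subvariety with normal bundle $N$.
\begin{enumerate}
\item There is a purity equivalence $(X/(X-Z))^\xi\simeq Z^{\xi+N}$, and hence a
\emph{collapse map} $X^\xi\to Z^{\xi+N}$. These are compatible with products and
natural for morphisms $X'\to X$ transverse to $Z$. If $Z'\subset Z$ is smooth
and closed, then purity identifies $(X/(X-Z))^\xi\to(X/(X-Z'))^\xi$ with the
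collapse of $Z^{\xi+N}$ onto $Z'$.
\item There is an equivalence $p_\sharp\simeq p_!(\Th_X(T_X)\wedge-)$,
compatible with composition, base change and the projection formulas. Under it,
the collapse map is induced by the unit $\id\to i_*i^*$.
\item If $X$ is projective, then $p_!\simeq p_*$ and
$\cD(X^\xi)\simeq X^{-\xi-T_X}$. The dual of $Z^\xi\to X^\xi$ is the collapse
map.
\item The objects $X_+\{n\}$, with $X$ smooth projective and $n\in\Z$, generate
the compact objects of $\SH(k)$ as a thick subcategory. In particular, compact
objects are dualizable.
\end{enumerate}
Assertions \textup{(1)} and \textup{(2)} also hold over any base variety,
compatibly with base change.
\end{theorem}

\begin{definition}
Let $\cQ\subset\SH(k)$ be the class of retracts of the spectra $X^\xi$, where $X$
is a smooth variety and $\xi\in K_0(X)$. Let $\cP\subset\cQ$ be the class
obtained by requiring $X$ to be projective.
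\end{definition}

Both classes are closed under finite wedges, smash products and the functors
$\{n\}$. The class $\cP$ is closed under duality. The class $\cQ$ is closed
under $\Sigma^{-1}$, because $\Sigma^{-1}\one\simeq\Gm\{-1\}$.

\subsection{Weights}

Let $R$ be $\HZ$ or $\MGL$. For every smooth variety $X$ one has $R^{p,q}(X)=0$
for $p>2q$; for $\MGL$ see~\cite[Appendix~B]{BKWX}. Duality and the Thom
isomorphism give
\begin{equation}\label{eq:vanishing}
  [A,\Sigma^iR\wedge B]=0\qquad(A\in\cQ,\ B\in\cP,\ i\ge1).
\end{equation}
By~\cite[Theorem~4.3.2 and Proposition~5.2.2]{Bon}, compact $R$-modules
therefore carry a bounded weight structure whose heart consists of the retracts
of the modules $R\wedge A$ with $A\in\cP$. We use the following properties.
\begin{itemize}
\item The modules of weights $\le0$ (respectively $\ge0$) are generated under
extensions and retracts by the $\Sigma^iR\wedge A$ with $A\in\cP$ and $i\le0$
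(respectively $i\ge0$). Duality exchanges the two classes.
\item A module $N$ has weights $\ge0$ if and only if $[\Sigma^{-i}A,N]=0$ for
all $A\in\cP$ and $i\ge1$. In that case, every module map to $N$ from a module
of weights $\le-1$ is zero.
\item If $N$ has weights $\ge0$, there is a module map $R\wedge A\to N$ with
$A\in\cP$ whose cofibre has weights $\ge1$.
\end{itemize}
Modules over $\HZ$ form the category $\DM(k)$, with $M(E)=\HZ\wedge E$
\cite{RO}. In this case the heart is the category of Chow motives.

\begin{lemma}\label{lem:weights}
A compact spectrum $E$ has weights $\ge0$, respectively $\le0$, if and only if
the $\MGL$-module $\MGL\wedge E$ does.
\end{lemma}

\begin{proof}
Extension of scalars along $\MGL\to\HZ$ gives one implication. For the other, by
duality, we may assume that $M(E)$ has weights $\ge0$. Put
$C=\Sigma^{-i}A\wedge\cD(E)$ with $A\in\cP$ and $i\ge1$. We must show that
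$[C,\MGL]=0$.

The slice $s_q\MGL$ is a finite wedge of copies of $\HZ\{q\}$, and the effective
cover $f_q\MGL$ is $q$-connective for the homotopy
$t$-structure~\cite{Spi},~\cite[Section~8]{Hoy15}. The hypothesis gives
$[C,s_q\MGL]=0$ for all $q$. Since $C$ is compact and smooth varieties have
finite Nisnevich cohomological dimension, $[C,f_q\MGL]=0$ for large $q$. The
assertion follows because $\MGL=f_0\MGL$.
\end{proof}

By~\eqref{eq:vanishing}, the objects of $\cQ$ have weights $\le0$. Let $\gamma$
be the tautological bundle on the Grassmannian $\Gr(a,a+b)$, and put
\[
  \Theta_{a,b}=\Gr(a,a+b)^{\gamma-\cO^{a}}\in\cP,\qquad
  u:\one=\Theta_{a,0}\longrightarrow\Theta_{a,b}.
\]
The unit of $\MGL$ is the filtered colimit of the maps $u$.

\begin{lemma}\label{lem:kill}
The cofibres $\Theta_{a,j}/\Theta_{a,j-1}$ belong to $\cP$. Moreover, let
$o:C\to E$ be a map of compact spectra, where $C$ has weights $\le-1$ and $E$
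has weights $\ge0$.
\begin{enumerate}
\item The map $u\wedge o:C\to\Theta_{a,b}\wedge E$ is zero for some $a,b\ge1$.
\item There are a smooth projective variety $G$, a dense open subset
$\A^e\subset G$ whose complement is a simple normal crossings divisor, and a
class $\theta\in K_0(G)$ of rank $-e$, such that
\[
  o\circ(\id_C\wedge\kappa)=0,
\]
where $\kappa:G^\theta\to\one$ is the collapse onto $0\in\A^e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subspaces containing the last basis vector form a smooth closed subvariety
of $\Gr(a,a+j)$. Its complement is a vector bundle over $\Gr(a,a+j-1)$, so the
first assertion follows from purity.

Lemma~\ref{lem:weights} gives $[C,\MGL\wedge E]=0$, and (1) follows by
compactness of $C$. By adjunction, $o\circ(\id_C\wedge\cD(u))=0$. Here $\cD(u)$
is the collapse of a Thom spectrum over $\Gr(a,a+b)$ onto the base point, which
is the origin of an open cell $\A^{ab}$. Let $G\to\Gr(a,a+b)$ be a log
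resolution of the complement of this cell that is an isomorphism over the cell,
and pull the twisting class back to $G$. By naturality of collapse maps,
$\kappa$ factors through $\cD(u)$. This proves (2).
\end{proof}

\section{Motivic \texorpdfstring{$J$}{J}-torsion and the removal of Thom twists}
\label{sec:J}

In this section, we show that twists are not needed in the definition of $\cP$.
Let
\[
  J_X:K_0(X)\longrightarrow\pi_0\Pic(\SH(X)),\qquad\xi\longmapsto[\Th_X(\xi)],
\]
be the motivic $J$-homomorphism. On a connected smooth variety, write
$\xi\sim\xi'$ if $\Th_X(\xi-\xi')\simeq\one_X\{\rk(\xi-\xi')\}$. This relation
is compatible with sums and pullbacks.

\begin{lemma}\label{lem:torsion}
If $X$ is a smooth variety and $\xi\in K_0(X)$ has rank zero, then $J_X(\xi)$
has finite order.
\end{lemma}

\begin{proof}
The Adams operation $\psi^2$ acts on the rank-zero part of
$K_0(X)\otimes\mathbb Q$ diagonalizably, with eigenvalues $2^i$ for $i\ge1$.
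Hence a nonzero multiple of $\xi$ has the form $\psi^2\xi'-\xi'$. By the motivic
Adams theorem~\cite[Theorem~6.5]{AERY}, a power of $2$ kills
$J_X(\psi^2\xi'-\xi')$.
\end{proof}

\begin{proposition}\label{prop:prescribed}
Let $X$ be a connected smooth projective variety and let $\zeta\in K_0(X)$.
There are a connected smooth projective variety $Y$ of positive dimension and a
morphism $f:Y\to X$ with a section such that $T_Y\sim f^*\zeta$. If $X$ is
geometrically connected, so is $Y$.
\end{proposition}

\begin{proof}
Put $d=\dim X$ and $e=2d+1$. By Lemma~\ref{lem:torsion}, the negative of a
vector bundle is equivalent under $\sim$ to a positive multiple of it. Hence
there is a vector bundle $F_0$ on $X$ with $F_0\sim T_X-\zeta$. Let $L$ be very
ample on $X$. On the product of $X$ with any projective space, write
$H=\cO(1)$ and $\Lambda=L\otimes H$.

We first work on $X\times\PP^e$, where $x=[\Lambda]-1$ satisfies $x^{d+e+1}=0$.
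Choose $b\ge1$ killing the $J$-classes of
\[
  [H]-1,\qquad x^i,\qquad[F_0]x^i\qquad(1\le i\le d+e).
\]
Let $m$ be a positive multiple of $b\cdot(d+e)!$ such that $F_0\otimes L^m$ is
globally generated. Then $b$ divides $\binom mi$ for $1\le i\le d+e$, so that on
$X\times\PP^e$
\begin{equation}\label{eq:Jrelations}
  bH\sim0,\qquad(F_0\oplus\cO^{c})\otimes\Lambda^m\sim F_0\qquad(c\ge0).
\end{equation}

Now choose $N\equiv-1\pmod b$ with $r=N+d-e>\rk F_0$. On $X\times\PP^N$ consider
the rank-$r$ bundle $F=(F_0\oplus\cO^{r-\rk F_0})\otimes\Lambda^m$. Let $I$ be
the ideal of $X\times\{o\}$ for a rational point $o\in\PP^N$. The sheaf
$I\otimes F$ is globally generated, and we take a general section of it. Away
from $X\times\{o\}$, the section is transverse to zero by Bertini's theorem.
Along $X\times\{o\}$, its derivative is a general member of a generating space
of homomorphisms $\cO_X^{N}\to F|_{X\times\{o\}}$. Such a homomorphism drops
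rank in codimension $N-r+1=d+2$, so it is surjective everywhere. The zero scheme
is therefore smooth of dimension $e$.

Let $Y$ be its connected component containing $X\times\{o\}$, and let $f$ be the
projection. If $X$ is geometrically connected, the geometric component of $Y$
containing $X\times\{o\}$ is Galois stable, so $Y$ is geometrically connected.

Since $\dim Y=e$, the line bundle $H|_Y$ is generated by $e+1$ sections. They
define a morphism $Y\to X\times\PP^e$ over $X$, along which the
relations~\eqref{eq:Jrelations} pull back to $Y$. Thus
\[
  T_Y=T_X+(N+1)H-\cO-F\sim T_X-F_0\sim\zeta.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:untwist}
Every object of $\cP$ is a retract of $Y_+\{n\}$ for some smooth projective $Y$
and some $n\in\Z$. If $X$ is smooth, projective and geometrically connected with
a rational point, and $\xi\in K_0(X)$, then there is a variety $X'$ with the
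same properties such that
\[
  X'_+\simeq S^{0,0}\vee X^\xi\{n\}\vee F\vee S^{2d,d},\qquad d=\dim X',
\]
for some $n$ and $F$.
\end{corollary}

\begin{proof}
Let $X$ be connected, and apply Proposition~\ref{prop:prescribed} with
$\zeta=\xi+T_X$. The section makes $X^{-\zeta}$ a retract of $Y^{-\zeta}$. By
duality, $X^\xi$ is a retract of $Y^{\zeta-T_Y}\simeq Y_+\{n\}$, where
$n=\rk(\zeta-T_Y)$. If $X$ has several components, the shifts can be made equal,
since $Y_+\{1\}$ is a retract of $(Y\times\PP^1)_+$.

For the second assertion, apply the proposition again, to $Y$ and the class $0$.
We obtain a geometrically connected $Y'$ with a rational point such that
$T_{Y'}\sim0$ and $Y_+$ is a retract of $Y'_+$. A pointed connected smooth
projective variety of positive dimension with $J$-trivial reduced tangent class
has an extreme-cell splitting~\cite[Proposition~2.4]{LiuS}. Put
$X'=Y'\times\PP^1\times\PP^1$, so that
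\[
  X'_+\simeq Y'_+\vee Y'_+\{1\}\vee Y'_+\{1\}\vee Y'_+\{2\}.
\]
The bottom cell splits off the first summand, a shift of $X^\xi$ splits off the
second, and the top cell splits off the last.
\end{proof}

\section{Extension of stable maps across the boundary}\label{sec:boundary}

In this section, we pass from smooth varieties to smooth projective ones.

\begin{theorem}\label{thm:compactify}
Let $U$ be a smooth variety, let $\xi\in K_0(U)$, and let $E$ be a compact
spectrum of weights $\ge0$. Every map $\alpha:U^\xi\to E$ factors through a Thom
spectrum $Y^\omega$, where $Y$ is a smooth projective variety containing the
product of $U$ with an affine space as a dense open subset.
\end{theorem}

\begin{proof}
Choose a smooth projective $X$ containing $U$ as a dense open subset with
complement $D_1\cup\dots\cup D_m$. Here the $D_i$ are smooth divisors, not
necessarily connected, whose sum has simple normal crossings. We argue by
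induction on $m$, the case $m=0$ being trivial. Extend $\xi$ to $X$, let $N$ be
the normal bundle of $D_1$, and put
\[
  V=X-(D_2\cup\dots\cup D_m),\qquad D=D_1\cap V,
\]
so that $U=V-D$.

\emph{Step 1: the obstruction.} The obstruction to extending $\alpha$ to $V^\xi$
is the composite
\[
  o:\Sigma^{-1}(V/U)^\xi\longrightarrow U^\xi\xrightarrow{\ \alpha\ }E.
\]
Since $(V/U)^\xi\simeq D^{\xi+N}$ lies in $\cQ$, the source of $o$ has weights
$\le-1$. Lemma~\ref{lem:kill}(2) provides $\A^e\subset G$ and $\theta$ with
\begin{equation}\label{eq:killed}
  o\circ(\id\wedge\kappa)=0.
\end{equation}
Let $S_1,\dots,S_t$ be the components of $S=G-\A^e$.

\emph{Step 2: the family.} Put $Y_0=X\times G$ and $H_0=D_1\times G$. Suppose
that we have a smooth divisor $H_{l-1}\simeq D_1\times G$ in a smooth projective
variety $Y_{l-1}$. Let $Y_l$ be the blow-up of $Y_{l-1}$ along
$D_1\times S_l\subset H_{l-1}$, and let $H_l$ be the strict transform of
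$H_{l-1}$. The centre is a smooth divisor in $H_{l-1}$, so $Y_l$ is smooth and
$H_l\simeq H_{l-1}$. The exceptional divisor $j_l:F_l\hookrightarrow Y_l$ is a
$\PP^1$-bundle $\pi_l:F_l\to D_1\times S_l$, and it meets $H_l$ transversally
along a section of $\pi_l$. Put $Y=Y_t$ and $H=H_t$. The morphism
$Y\to X\times G$ is an isomorphism over
\[
  Y^\circ=(X\times G)-(D_1\times S).
\]

\emph{Step 3: the twist.} The class
\[
  \delta=\theta+T_G+N-N_{H/Y}\in K_0(D_1\times G)
\]
vanishes on $D_1\times\A^e$. Indeed, $\theta+T_G$ has rank zero, and the two
normal bundles agree there. By localization and d\'evissage, $\delta$ is a sum
of pushforwards of classes $\beta_l\in K_0(D_1\times S_l)$. Let
$\zeta\in K_0(Y)$ be the sum of the pullbacks to $Y$ of the classes
$j_{l*}\pi_l^*\beta_l\in K_0(Y_l)$. Then $\zeta$ vanishes on $Y^\circ$, and
transverse base change gives $\zeta|_H=\delta$. The class
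$\omega=\xi-T_G+\zeta$ therefore satisfies
\begin{equation}\label{eq:omega}
  \omega|_{Y^\circ}=\xi-T_G,\qquad\omega|_H+N_{H/Y}=\xi+N+\theta.
\end{equation}
We fix an equivalence of Thom objects over $Y^\circ$ realizing the first
equality.

\emph{Step 4: the extension.} Let $Y_V\subset Y$ be the preimage of $V$, and put
$H_V=H\cap Y_V\simeq D\times G$. The subvariety $V\times0$ of $Y^\circ$ is
closed in $Y_V$. We consider the open subsets
\[
  U\times G\ \subset\ O_1=Y_V-H_V\ \subset\ O_2=Y_V-(D\times0)\ \subset\ Y_V.
\]
By the first equality in~\eqref{eq:omega}, collapsing onto $U\times0$ and
$V\times0$ gives a map of cofibre sequences
\[
\begin{CD}
  O_2^\omega @>>> Y_V^\omega @>>> (Y_V/O_2)^\omega\\
  @V{c}VV @VVV @VV{\simeq}V\\
  U^\xi @>>> V^\xi @>>> (V/U)^\xi.
\end{CD}
\]
The right vertical map is an equivalence because the other two have the same
fibre $(Y_V-(V\times0))^\omega$. Hence $o$ is also the obstruction to extending
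$\alpha c$ from $O_2$ to $Y_V$. The obstruction to extending the restriction of
$\alpha c$ to $O_1$ is then $o\circ\Sigma^{-1}q$, where
\[
  q:(Y_V/O_1)^\omega\longrightarrow(Y_V/O_2)^\omega\simeq(V/U)^\xi.
\]
By Theorem~\ref{standard}(1) and the second equality in~\eqref{eq:omega}, the
map $q$ agrees, up to equivalences of its source and target, with
\[
  \id\wedge\kappa:D^{\xi+N}\wedge G^\theta\longrightarrow D^{\xi+N}.
\]
For any equivalence $v:D^{\xi+N}\to(V/U)^\xi$ one has
$v\circ(\id\wedge\kappa)=(\id\wedge\kappa)\circ(v\wedge\id)$. Thus $q$ factors
through $\id_{(V/U)^\xi}\wedge\kappa$, and $o\circ\Sigma^{-1}q=0$
by~\eqref{eq:killed}.

We obtain a map $\alpha':Y_V^\omega\to E$ whose restriction to $U\times G$ is
\[
  U^\xi\wedge G^{-T_G}\longrightarrow U^\xi\xrightarrow{\ \alpha\ }E.
\]
The first arrow is induced by the collapse $G^{-T_G}\to\one$. This collapse is
dual to the inclusion $\one\to G_+$ of a rational point, so it has a section.
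Hence $\alpha$ factors through $\alpha'$.

\emph{Step 5: the induction.} The variety $Y_V$ contains $U\times\A^e$ as a
dense open subset. Its complement in $Y$ is the union of the preimages of
$D_2,\dots,D_m$, and we check that these are smooth with simple normal
crossings. This is clear away from $D_1$. Near a point of $D_1$, local equations
of the divisors $D_i$ through that point define a smooth morphism to
$\A^1\times\A^{s}$, whose first coordinate cuts out $D_1$. Blow-ups commute with
smooth base change. So $Y$ is locally the pullback of $\mathcal Y\times\A^{s}$,
where $\mathcal Y$ is the smooth variety obtained by applying Step~2 to the pair
$(\A^1,0)$. In particular, the induced morphism to $\A^{s}$ is smooth, as
required. The induction hypothesis now applies to $\alpha'$.
\end{proof}

\begin{corollary}\label{cor:QtoP}
An object of $\cQ$ that has weights $\ge0$ belongs to $\cP$.
\end{corollary}

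\begin{proof}
Apply Theorem~\ref{thm:compactify} to a retraction $U^\xi\to E$.
\end{proof}

\section{Framed subvarieties and fibres of stable maps}\label{sec:fibres}

In this section, we prove the following closure property.

\begin{theorem}\label{thm:fibre}
If $f:A\to B$ is a map with $A\in\cQ$ and $B\in\cP$, then $\fib(f)\in\cQ$.
\end{theorem}

We first treat maps defined by framed subvarieties. We then show that every
stable map to a smooth projective variety becomes such a map after suspension
and composition with a split epimorphism.

\subsection{Fibres of geometric maps}

The first lemma is a stable variant of the use of deformation spaces
in~\cite{ADO}.

\begin{lemma}\label{lem:deformation}
If $h:X\to X'$ is a morphism of smooth varieties, then $\fib(h_+)\in\cQ$. If $h$
is a closed immersion and $\Delta\to\A^1$ is its deformation to the normal
bundle, then
\[
  \Delta_+\simeq X'_+\vee\fib(h_+)\{1\}.
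\]
\end{lemma}

\begin{proof}
Replacing $X$ by an affine bundle with affine total space, and $X'$ by
$X'\times\A^n$, we may assume that $h$ is a closed immersion. The morphism
$\Delta\to X'\times\A^1$ is an isomorphism over $X'\times\Gm$ and is transverse
to $X'\times0$. The preimage of $X'\times0$ is the normal bundle of $h$.
Comparing the two purity cofibre sequences gives
$\fib(\Delta_+\to X'_+)\simeq\fib(h_+)\{1\}$. The fibre of $\Delta$ over
$1\in\A^1$ provides a section of $\Delta\to X'$.
\end{proof}

\begin{definition}
Let $X$ and $Y$ be smooth varieties. A map $X_+\to Y_+\{r\}$ is
\emph{geometric} if it is a composite
\[
  X_+\longrightarrow Z_+\{r\}\xrightarrow{\ g_+\{r\}\ }Y_+\{r\},
\]
where $Z\subset X$ is a smooth closed subvariety of codimension $r$ with
trivialized normal bundle, the first arrow is the collapse, and $g:Z\to Y$ is a
morphism.
\end{definition}

\begin{proposition}\label{prop:geometricfibre}
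The fibre of a geometric map belongs to $\cQ$.
\end{proposition}

\begin{proof}
After pulling back along an affine bundle, we may assume that $X$, and hence
$Z$, is affine. Then $g$ lifts along any affine bundle over $Y$. We first make
$Y$ affine, and then replace it by the total space of a bundle $K$ with
$T_Y\oplus K\simeq\cO^e$. Thus we may assume that $Y$ is affine of pure
dimension $e$ with trivial tangent bundle.

Put $Y^+=Y\sqcup\A^e$, and embed $Y^+$ as a closed subvariety of $\A^n$. Its
conormal bundle is stably free, and after increasing $n$ it is free. Lift a
basis to functions $h=(h_1,\dots,h_s)$ in the ideal of $Y^+$. Likewise, lift the
given basis of the conormal bundle of $Z$ to functions $w=(w_1,\dots,w_r)$ in
the ideal of $Z$. By Nakayama's lemma, the zero schemes decompose as
\[
  \{h=0\}=Y^+\sqcup Y'',\qquad\{w=0\}=Z\sqcup Z'.
\]
Map $Z$ to $Y$ by $g$, map $Z'$ to the origin of $\A^e$, and extend to a
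morphism $\tilde g:X\to\A^n$. Then $h\circ\tilde g$ vanishes on the scheme
$\{w=0\}$. Hence $h\circ\tilde g=aw$ for an $s\times r$ matrix $a$ of functions
on $X$.

Define
\[
  X'=\{(y,v,b)\in\A^n\times\A^r\times\A^{sr}:h(y)=bv\}-\{v=0,\ y\in Y''\},
\]
where $b$ is read as an $s\times r$ matrix. This variety is smooth: the
equations have surjective derivative with respect to $b$ where $v\ne0$, and with
respect to $y$ where $v=0$. The subvariety $Y'=Y\times0\times\A^{sr}$ is open
and closed in $\{v=0\}$. It is smooth of codimension $r$ in $X'$, and $v$
trivializes its normal bundle.

The morphism $(\tilde g,w,a):X\to X'$ is transverse to $Y'$ with preimage $Z$,
and it respects the trivializations. By naturality of purity, the given
geometric map is
\[
  X_+\longrightarrow X'_+\longrightarrow X'/(X'-Y')\simeq Y'_+\{r\}\simeq Y_+\{r\}.
\]
Its fibre is therefore the fibre of $(X\sqcup(X'-Y'))_+\to X'_+$, to which
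Lemma~\ref{lem:deformation} applies.
\end{proof}

\subsection{Quadric bundles}

For a vector bundle $W$ on a smooth variety $S$, put
\[
  Q(W)=\{(x,y,z)\in W\oplus W^\vee\oplus\cO:\langle x,y\rangle=z(1-z)\},
  \qquad L(W)=\{x=0,\ z=1\}.
\]
We point $Q(W)$ by its zero section, and write $Q_{2r}$ for $Q(\cO^r)$ over $k$.
The subscheme $L(W)$ is a vector bundle over $S$, and its normal bundle in
$Q(W)$ is $W$. The complement $Q(W)-L(W)$ is $\A^1$-contractible over $S$. This
assertion is Zariski local on $S$, and for trivial $W$ it
is~\cite[Theorem~3.1.1]{ADF}. Collapsing onto $L(W)$ thus gives an equivalence
\begin{equation}\label{eq:quadric}
  Q(W)\simeq\Th_S(W)
\end{equation}
of pointed motivic spaces over $S$.

\begin{lemma}\label{lem:models}
Every object of $\cQ$ is a retract of $U_+\{a\}$, where $a\in\Z$ and $U$ is a
geometrically connected smooth affine variety with a rational point.
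\end{lemma}

\begin{proof}
Consider $S^\xi$. We may assume that $S$ is affine and that $\xi=W-\cO^c$.
By~\eqref{eq:quadric}, $S^\xi$ is a retract of $Q(W)_+\{-c\}$. Choose a closed
immersion $h:Q(W)\sqcup\Spec(k)\to\A^n$, so that $\fib(h_+)\simeq Q(W)_+$. Its
deformation space is affine and contains $\A^n\times\Gm$ as a dense open subset.
Now apply Lemma~\ref{lem:deformation}.
\end{proof}

\begin{lemma}\label{lem:transverse}
Let $S$ be a smooth affine variety, let $W$ be a vector bundle on $S$ of rank at
least $3$ everywhere, and let $X$ be an affine scheme smooth over $S$. Every map
$X\to Q(W)$ in the unstable motivic homotopy category of $S$ is represented by
an $S$-morphism that is transverse to $L(W)$ as a morphism of $k$-varieties.
\end{lemma}

\begin{proof}
We may assume that $S$ is connected. The equation of $Q(W)$ reads
$\langle x,y\rangle+(z-\frac12)^2=\frac14$. Thus $Q(W)=G/H$ for
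\[
  G=SO(W\oplus W^\vee\oplus\cO),\qquad H=SO(W\oplus W^\vee),
\]
and $G\to G/H$ is Zariski locally split by Witt's theorem over local rings.
By~\cite[Theorem~2.4.2]{AHW}, maps from smooth affine $S$-schemes to such a
quotient are represented by morphisms, provided that
$H^1_{\mathrm{Nis}}(-,G)$ and $H^1_{\mathrm{Nis}}(-,H)$ are $\A^1$-invariant on
smooth affine $S$-schemes. Our groups are twists of split special orthogonal
groups by Zariski locally trivial torsors, so these two functors are isomorphic
to those of the split groups. The latter are $\A^1$-invariant on smooth affine
$k$-schemes by~\cite[Theorem~1]{AHW}.

Let $s=(x,y,z)$ be a representative. We move it by a formula from the theory of
Euler class groups; compare~\cite{AF}. For a section $w$ of $W$ over $X$, put
\[
  \mu=1-\langle w,y\rangle,\qquad s_w=(x+z^2w,\ \mu y,\ \mu z).
\]
The identity $\langle x+z^2w,y\rangle=z(1-\mu z)$ shows that $s_w$ takes values
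in $Q(W)$. It also shows that $s_w^{-1}L(W)$ is the zero scheme of $z^{-2}x+w$
on the open set $\{z\ne0\}$. By generic smoothness, this section is transverse
to zero for general $w$ in a finite-dimensional space of sections generating
$W$. Finally, $t\mapsto s_{tw}$ is an $\A^1$-homotopy from $s$ to $s_w$.
\end{proof}

\subsection{The fundamental class as a collapse map}

A closed manifold embeds in a sphere, but a projective variety of positive
dimension does not embed in an affine quadric. As a substitute we use a family
of maximal linear subspaces of the quadric parametrized by the variety.

\begin{proposition}\label{prop:fundamental}
Let $p:Y\to\Spec(k)$ be smooth and projective. There are a smooth variety $X_0$,
a split epimorphism $\varepsilon:(X_0)_+\to S^{2n,n}$, a smooth affine closed
subvariety $Z_0\subset X_0$ with normal bundle $\nu$, and an affine bundle
$\pi:Z_0\to Y$ with the following property. The collapse $(X_0)_+\to Z_0^\nu$ is
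the composite of $\varepsilon$ with a map
\[
  \varphi:S^{2n,n}\longrightarrow Z_0^\nu\simeq
  p_*\bigl(\Th_Y(T_Y)\wedge\pi_\sharp\Th_{Z_0}(\nu)\bigr)
\]
whose adjoint is an equivalence in $\SH(Y)$.
\end{proposition}

\begin{proof}
Embed $Y$ in $\PP^d$ with $d\ge1$, and put $c=3d$ and $N=c+d$. Choose a general
homomorphism $\Phi:\cO^N\to\cO(1)^{c}$ on $\PP^d$. It is surjective, because
$N-c+1>d$. Let $V$ be its kernel, and let $V^\perp\simeq\cO(-1)^c$ be the
annihilator of $V$ in the dual trivial bundle.

Both morphisms $\PP(V)\to\PP^{N-1}$ and $\PP(V^\perp)\to\PP^{N-1}$, from the
bundles of lines, have finite fibres. The second is defined by the ample bundle
$\cO(1,1)$ on $\PP^d\times\PP^{c-1}$. For the first, regard $\Phi$ as a general
linear map from $\A^N$ to the space of $c\times(d+1)$ matrices. The matrices of
rank less than $d$ form a cone of codimension $2(c-d+1)\ge N$. Hence $\Phi(x)$
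has rank at least $d$ for every geometric point $x\ne0$, and $x$ lies in $V_t$
for at most one $t\in\PP^d$.

Put
\begin{align*}
  Q&=\Bigl\{(x,y)\in\A^N\times\A^N:\sum x_iy_i=0,\ x_1+y_1=1\Bigr\}
    \simeq Q_{2N-2},\\
  Z_0&=\{(t,x,y)\in Y\times Q:x\in V_t,\ y\in V_t^\perp\}.
\end{align*}
The linear form $x_1+y_1$ is nonzero on each maximal isotropic subspace
$V_t\oplus V_t^\perp$: if $x_1$ vanishes on $V_t$, then $V_t^\perp$ contains
$(1,0,\dots,0)$. Thus $\pi:Z_0\to Y$ is an affine bundle of rank $N-1$. The
projection $Z_0\to Q$ is proper with finite fibres, hence finite. So $Z_0$ is
affine and embeds over $Q$ as a closed subvariety of some $Q\times\A^m$. Being
proper over $Q$, it is closed in
\[
  X_0=Q\times(\PP^1)^m.
\]

Since $\dim Z_0\le N-1+d<\dim Q$, there is a rational point $q_0\in Q$ outside
the image of $Z_0$. Let $\varepsilon$ be the stably split projection
\[
  (X_0)_+\longrightarrow(Q,q_0)\wedge(\PP^1,\infty)^{\wedge m}\simeq S^{2n,n},
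  \qquad n=N-1+m.
\]
The locus contracted by $\varepsilon$ is disjoint from $Z_0$, so the collapse
factors as $\varphi\varepsilon$.

The inclusion of $Z_0$ is the composite of a closed immersion
$Z_0\to X_0\times Y$ of smooth $Y$-schemes with the proper projection to $X_0$.
Its adjunction unit factors accordingly. By Theorem~\ref{standard}(2) and base
change, the collapse is therefore adjoint to the collapse map
\[
  c':p^*(X_0)_+\longrightarrow\pi_\sharp\Th_{Z_0}(T_Y+\nu)
\]
of $Z_0\subset X_0\times Y$ in $\SH(Y)$. Equivalences in $\SH(Y)$ are detected
at the points of $Y$~\cite[Proposition~B.3]{BH}, and $\varepsilon$ is a split
epimorphism. It thus suffices to show that at each $t\in Y$ the map $c'$ is
$\varepsilon$ followed by an equivalence.

Over the residue field of $t$, the map $c'$ is the collapse of $X_0$ onto
$\pi^{-1}(t)$. This fibre is the graph of a morphism from
$L_t=Q\cap(V_t\oplus V_t^\perp)$ to $\A^m$. Extend that morphism to $Q$ and
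translate by its negative. This automorphism of $X_0$ preserves the locus
contracted by $\varepsilon$ and carries $\pi^{-1}(t)$ to $L_t\times0$. We are
reduced to the collapse maps
\[
  (Q,q_0)\longrightarrow Q/(Q-L_t),\qquad
  (\PP^1,\infty)\longrightarrow\PP^1/(\PP^1-0).
\]
The second is an equivalence. For the first, note that $x_1+y_1$ is the pairing
with an anisotropic vector. By Witt's extension theorem, the isometries fixing
this vector act transitively on the maximal isotropic subspaces. Hence
$(Q,L_t)\simeq(Q_{2N-2},L(\cO^{N-1}))$, and $Q-L_t$ is $\A^1$-contractible.
\end{proof}

\subsection{Geometric representatives of stable maps}

\begin{proposition}\label{prop:represent}
Let $U$ be a smooth affine variety, let $Y$ be a smooth projective variety, and
let $f:U_+\{a\}\to Y_+$ be a map in $\SH(k)$. For some $r\ge0$ there are a
smooth variety $X$ and a split epimorphism $\varepsilon':X_+\to U_+\{a+r\}$ such
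that $f\{r\}\circ\varepsilon'$ is geometric.
\end{proposition}

\begin{proof}
We use the data of Proposition~\ref{prop:fundamental}, and put
$\lambda=\pi_\sharp\Th_{Z_0}(\nu)$. Since $\pi$ is an affine bundle, $\pi^*$ is
fully faithful and the class of $\nu$ comes from $K_0(Y)$. Hence the unit
$\Th_{Z_0}(\nu)\to\pi^*\lambda$ is an equivalence. For $A\in\SH(k)$ and
$F\in\SH(Y)$, the map
\begin{equation}\label{eq:PD}
  [p^*A\wedge\lambda,F]\longrightarrow[A\wedge S^{2n,n},p_\sharp F],\qquad
  \chi\longmapsto p_\sharp(\chi)\circ(\id_A\wedge\varphi),
\end{equation}
is bijective. Indeed, it is obtained by smashing with $\Th_Y(T_Y)$, precomposing
with the equivalence adjoint to $\varphi$, and applying the adjunction between
$p^*$ and $p_*$.

Choose a vector bundle $W$ on $Z_0$ and an isomorphism $W\oplus\nu\simeq\cO^r$,
with $W$ of rank at least $3$ and $j=a+r-n\ge1$. Apply~\eqref{eq:PD} with
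$A=U_+\{j\}$ and $F=\one_Y\{r\}$. Pull the preimage of $f\{r\}$ back to $Z_0$
and cancel the invertible object $\Th_{Z_0}(\nu)$. This gives a map
\[
  \chi:U_+\{j\}\longrightarrow\Th_{Z_0}(W)\quad\text{in }\SH(Z_0)
\]
such that $f\{r\}$ is the composite
\begin{equation}\label{eq:factorf}
  U_+\{j\}\wedge S^{2n,n}\xrightarrow{\id\wedge\varphi}U_+\{j\}\wedge Z_0^\nu
  \xrightarrow{\ \bar\chi\ }Z_0^{W+\nu}\simeq(Z_0)_+\{r\}
  \xrightarrow{\ \pi\ }Y_+\{r\},
\end{equation}
where $\bar\chi=(p\pi)_\sharp(\chi\wedge\id_{\Th(\nu)})$.
Suspending~\eqref{eq:factorf} adds a trivial summand to $W$ and suspends $\chi$.
A stable map between suspension spectra with compact source space comes from an
unstable map after enough $\PP^1$-suspensions~\cite[Theorem~5.2]{Voe98}. We may
therefore assume that $\chi$ comes from a map of pointed motivic spaces over
$Z_0$.

Put $U'=U\times Q_{2j}$, and let $\varepsilon_1:U'_+\to U_+\{j\}$ be the split
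epimorphism given by~\eqref{eq:quadric}. By~\eqref{eq:quadric} and
Lemma~\ref{lem:transverse}, $\chi\varepsilon_1$ is represented by a
$Z_0$-morphism
\[
  s:U'\times Z_0\longrightarrow Q(W)
\]
transverse to $L(W)$. Set
\[
  X=U'\times X_0,\qquad Z=s^{-1}L(W),\qquad
  \varepsilon'=\varepsilon_1\wedge\varepsilon,
\]
and let $g:Z\to Z_0\to Y$ be the projection. The normal bundle of $Z$ in $X$ is
an extension of $\nu$ by $W$. It splits because $Z$ is affine, and so it is
trivialized by $W\oplus\nu\simeq\cO^r$.

By transitivity, the collapse of $X$ onto $Z$ is the composite
\[
  X_+\xrightarrow{\ \id\wedge\varphi\varepsilon\ }(U'\times Z_0)^\nu
  \longrightarrow Z^{W+\nu}.
\]
By naturality for $s$, the second arrow followed by $Z^{W+\nu}\to Z_0^{W+\nu}$
is
\[
  (U'\times Z_0)^\nu\xrightarrow{\ s\ }Q(W)^\nu\longrightarrow L(W)^{W+\nu}
  \longrightarrow Z_0^{W+\nu}.
\]
This is $\bar\chi\circ(\varepsilon_1\wedge\id)$ by the choice of $s$. Comparing
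with~\eqref{eq:factorf}, we see that the geometric map defined by $Z$ and $g$ is
$f\{r\}\circ\varepsilon'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibre}]
By Lemma~\ref{lem:models} and Corollary~\ref{cor:untwist}, some shift $f\{b\}$
is a retract of a map $f':U_+\{a\}\to Y_+$ with $U$ smooth affine and $Y$ smooth
projective. Choose $\varepsilon'$ for $f'$ as in
Proposition~\ref{prop:represent}. Since $\varepsilon'$ is a split epimorphism,
$\fib(f')\{r\}$ is a retract of the fibre of $f'\{r\}\circ\varepsilon'$. The
latter belongs to $\cQ$ by Proposition~\ref{prop:geometricfibre}.
\end{proof}

\section{The splitting theorem}\label{sec:main}

In this section, we show that $\cP$ is closed under extensions and then identify
it by means of weights.

\begin{theorem}\label{thm:extension}
If $B\to E\to A$ is a cofibre sequence with $A,B\in\cP$, then $E\in\cP$.
\end{theorem}

\begin{proof}
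Write $E$ as the cofibre of $o:\Sigma^{-1}A\to B$, and choose $a,b$ as in
Lemma~\ref{lem:kill}(1). For $0\le j\le b$, let $E_j$ be the cofibre of
\[
  u\wedge o:\Sigma^{-1}A\longrightarrow\Theta_{a,j}\wedge B.
\]
Then $E_0=E$, while $E_b\simeq A\vee(\Theta_{a,b}\wedge B)$ belongs to $\cP$.
There are cofibre sequences
\[
  E_{j-1}\longrightarrow E_j\longrightarrow(\Theta_{a,j}/\Theta_{a,j-1})\wedge B
\]
whose last terms belong to $\cP$. Theorem~\ref{thm:fibre} and descending
induction on $j$ give $E\in\cQ$. Since $E$ has weight $0$,
Corollary~\ref{cor:QtoP} gives $E\in\cP$.
\end{proof}

Let $\cN$ be the closure under extensions and retracts of the objects
$\Sigma^{-i}A$ with $A\in\cP$ and $i\ge0$. It is stable under $\Sigma^{-1}$ and
under smashing with objects of $\cP$.

\begin{lemma}\label{lem:factor}
If $C\in\cN$ and $E$ is compact of weights $\ge0$, then every map $C\to E$
factors through an object of $\cP$.
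\end{lemma}

\begin{proof}
Consider the class of objects $C$ that have this property for all $E$. It is
closed under retracts. By Theorem~\ref{thm:compactify} it contains $\cQ$, and
hence the generators of $\cN$. It remains to treat a cofibre sequence
$C_1\to C\to C_2$ whose outer terms lie in the class.

Given $C\to E$, factor its restriction to $C_1$ through some $B\in\cP$. The
cofibre $E'$ of $B\to E$ has weights $\ge0$, so the induced map $C_2\to E'$
factors through some $A\in\cP$. Then $C\to E$ factors through the pullback
$E\times_{E'}A$. This is an extension of $A$ by $B$, so it belongs to $\cP$ by
Theorem~\ref{thm:extension}.
\end{proof}

The proof of the next lemma does not use conservativity of the motive functor,
which fails over formally real fields.

\begin{lemma}\label{lem:N}
Every compact spectrum $E$ of weights $\le0$ belongs to $\cN$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the class of spectra $F$ such that every map from a compact
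spectrum to $F$ factors through an object of $\cN$. It contains $\cN$ and is
closed under retracts and filtered colimits. It is also closed under extensions.
Indeed, let $F_1\to F\to F_2$ be a cofibre sequence with
$F_1,F_2\in\mathcal F$, and let $C\to F$ be a map with $C$ compact. Factor
$C\to F_2$ through $N_2\in\cN$. The induced map $K=\fib(C\to N_2)\to F_1$
factors through some $N_1\in\cN$. Then $C\to F$ factors through the pushout
$N_1\sqcup_KC$, which is an extension of $N_2$ by $N_1$.

It follows that $\mathcal F$ contains $\Sigma^{-i}\MGL\wedge A$ for $A\in\cP$
and $i\ge0$. By Lemma~\ref{lem:weights}, it contains $\MGL\wedge E$. Thus
$E\to\MGL\wedge E$ factors through some $C\in\cN$. Since $C$ and $E$ are
compact, $u\wedge\id:E\to\Theta\wedge E$ already factors through $C$ for some
$\Theta=\Theta_{a,b}$. Hence $E$ is a retract of the pullback
$E'=C\times_{\Theta\wedge E}E$, which sits in a cofibre sequence
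\[
  \Sigma^{-1}(\Theta/\one)\wedge E\longrightarrow E'\longrightarrow C.
\]
Here $\Theta/\one\in\cP$ by Lemma~\ref{lem:kill} and
Theorem~\ref{thm:extension}. If $E\in\Sigma^n\cN$ with $n\ge1$, then both outer
terms lie in $\Sigma^{n-1}\cN$, and therefore so does $E$. By
Theorem~\ref{standard}(4), $E\in\Sigma^n\cN$ for some $n$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}\textup{(1)}]
Combine Lemmas~\ref{lem:N} and~\ref{lem:factor} with
Corollary~\ref{cor:untwist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are clear. Assume (1). Then
$E$ has weight $0$, so Theorem~\ref{thm:weights}(1), applied to $\id_E$, gives
$E\in\cP$. By Lemma~\ref{lem:models}, there is a retraction $U_+\{a\}\to E$ with
$U$ geometrically connected and $U(k)\ne\varnothing$. By
Theorem~\ref{thm:compactify}, $E$ is then a retract of $Y^\omega$ for a
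geometrically connected smooth projective $Y$ with a rational point. The second
assertion of Corollary~\ref{cor:untwist} gives (3).
\end{proof}

\begin{example}\label{ex:summands}
Theorem~\ref{thm:main} applies to each of the following spectra.
\begin{enumerate}
\item Any finite cell spectrum with cells $S^{2i,i}$. Thus every element of
$\pi_{2i-1,i}\one$ is the attaching map of a two-cell summand of a smooth
projective variety.
\item The spectrum $U_+$, for any smooth variety $U$ whose motive is a Chow
motive.
\item For $k$ formally real, the cofibre of
$2-\langle-1\rangle\in\mathrm{GW}(k)=[\one,\one]$. This class has rank $1$ and
signature $3$, so the cofibre is nonzero but its motive is zero.
\end{enumerate}
\end{example}

\begin{remark}
The variety $X$ in Theorem~\ref{thm:main} depends on $E$, and the proof gives no
bound for $n$ or $\dim X$. Some suspension is necessary in general, since
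summands of $X_+$ are effective. The theorem does not lift a motivic
decomposition of a given variety; this is already impossible for
$\PP^2$~\cite{LiuS}.
\end{remark}

\section{Weight filtrations and \texorpdfstring{$\eta$}{eta}-periodic summands}
\label{sec:eta}

In this section, we apply Theorem~\ref{thm:main} to spectra that are not pure.

\begin{lemma}\label{lem:bottom}
Let $E$ be compact with weights in $[0,b]$, where $b\ge1$. There is a cofibre
sequence $B\to E\to E'$ with $B\in\cP$ such that $E'$ has weights in $[1,b]$.
\end{lemma}

\begin{proof}
Choose a module map $\MGL\wedge A\to\MGL\wedge E$, with $A\in\cP$, whose cofibre
has weights $\ge1$. Its restriction to $A$ comes from a map
$A\to\Theta\wedge E$, where $\Theta$ is one of the finite stages of $\MGL$. Let
$B=\cD(\Theta)\wedge A\to E$ be the adjoint map, and let $E'$ be its cofibre.

The map $A\to\Theta\wedge E$ factors through $\Theta\wedge B$, so the chosen
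module map factors through $\MGL\wedge B$. Hence
$[A',\MGL\wedge B]\to[A',\MGL\wedge E]$ is surjective for every $A'\in\cP$. The
long exact sequence and~\eqref{eq:vanishing} now give
$[\Sigma^{-i}A',\MGL\wedge E']=0$ for all $i\ge0$. Thus $E'$ has weights $\ge1$
by Lemma~\ref{lem:weights}. It has weights $\le b$ because $E$ and $\Sigma B$
do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}\textup{(2)}]
A filtration as in the statement clearly bounds the weights. For the converse,
we may assume that $a=0$ and argue by induction on $b$. The case $b=0$ is
Theorem~\ref{thm:main}. For $b\ge1$, apply Lemma~\ref{lem:bottom}, put $E_0=B$,
and pull back to $E$ the filtration of $E'$ given by induction.
Corollary~\ref{cor:untwist} shows that $B$ has the required form.
\end{proof}

Recall that the nonnegative part $\SH(k)_{c\ge0}$ of the Chow $t$-structure is
generated under colimits and extensions by the Thom spectra over smooth proper
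$k$-schemes~\cite[Definition~2.1]{BKWX}.

\begin{corollary}\label{cor:chow}
The perfect pure spectra of~\cite{HP} are exactly the retracts of the spectra
$X_+\{n\}$ with $X$ smooth projective and $n\in\Z$. These spectra generate
$\SH(k)_{c\ge0}$ under colimits alone.
\end{corollary}

\begin{proof}
Thom spectra over smooth proper schemes have weight $0$, and hence so do all
perfect pure spectra. The first assertion thus follows from
Theorem~\ref{thm:main}.

Let $\mathcal C$ be the class of compact spectra of weights $\ge0$. In the
filtration of Theorem~\ref{thm:weights}(2) with $a=0$, one has $E_0\in\cP$, and
for $i\ge1$ the spectrum $E_i$ is the cofibre of a map from an object of
$\Sigma^{i-1}\cP$ to $E_{i-1}$. So $\mathcal C$ lies in the closure of the
$X_+\{n\}$ under colimits. Since $\mathcal C$ consists of compact objects and is
closed under finite colimits and extensions, its filtered colimits form a class
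closed under all colimits and extensions. This class therefore contains
$\SH(k)_{c\ge0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eta}]
Call a map an $\eta$-equivalence if it becomes invertible in
$\SH(k)[\eta^{-1}]$. For every $F$, the map $\eta:\Gm\wedge F\to F$ is an
$\eta$-equivalence, and smashing with $\Gm\simeq\Sigma^{-1}\one\{1\}$ lowers
weights by one. After smashing $E$ with a negative power of $\Gm$, we may assume
that its weights lie in $[0,b]$.

If $b\ge1$, choose $B\to E\to E'$ as in Lemma~\ref{lem:bottom}, and let $E''$ be
the pullback of $E\to E'$ along $\eta:\Gm\wedge E'\to E'$. Then $E''\to E$ is an
$\eta$-equivalence. Moreover, $E''$ is an extension of $\Gm\wedge E'$ by $B$, so
its weights lie in $[0,b-1]$. Repeating this step, we find a compact spectrum
$P$ of weight $0$ that is equivalent to $E$ in $\SH(k)[\eta^{-1}]$. By
Theorem~\ref{thm:main}, some $P\{n\}$ is a wedge summand of $X_+$ with $X$
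geometrically connected, smooth and projective. After inverting $\eta$ one has
$P\{n\}\simeq\Sigma^nE$, which proves the first assertion.

Now take $E=U_+$. Multiplying $X$ by copies of $\PP^1$, we may assume that $4$
divides $n$. The Witt groups of smooth varieties are represented by a spectrum
$\mathrm{KW}$ on which $\eta$ acts invertibly, with
$[U_+,\Sigma^i\mathrm{KW}]\simeq\mathrm W^i(U)$; see~\cite[Section~1]{ALP}.
Hence $\mathrm W^i(U)$ is a direct summand of
$\mathrm W^{i+n}(X)\simeq\mathrm W^i(X)$ for every $i$.
\end{proof}

\end{document}
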